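\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Sharp stability for homothetic regions: a short proof]{A short proof of sharp stability of Brunn-Minkowski for homothetic regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Hintum, Spink and Tiba proved that if $A\subset\R^n$ has positive measure, $0<t\le\frac12$, and $\delta=|(tA+(1-t)A)\setminus A|$ is small compared to $|A|$, then $|\co(A)\setminus A|\le C_nt^{-1}\delta$. We give a short proof, based on the approximate concavity of convolutions of dilates of $A$, which uses no earlier stability result and no covering theorem. It lowers $C_n$ from $(4n)^{5n}$ to $48(n+1)8^n$, and so shows that the optimal constant grows exponentially with $n$.
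\end{abstract}

\maketitle

\section{Introduction}

Write $|\cdot|$ for outer Lebesgue measure and $\co(\cdot)$ for the convex hull. For nonempty measurable $A,B\subset\R^n$, the Brunn-Minkowski inequality (see \cite{Gardner}) reads
$$|A+B|^{\frac1n}\ge|A|^{\frac1n}+|B|^{\frac1n}.$$
Its stability problem asks how nearly convex and homothetic the two sets must be when the two sides are nearly equal. For sets of finite positive measure, the relevant parameters are
$$\delta'=\frac{|A+B|^{\frac1n}}{|A|^{\frac1n}+|B|^{\frac1n}}-1,\qquad t=\frac{|A|^{\frac1n}}{|A|^{\frac1n}+|B|^{\frac1n}},\qquad \omega=\inf\max\left\{\frac{|K_A\setminus A|}{|A|},\frac{|K_B\setminus B|}{|B|}\right\},$$
where the infimum runs over homothetic convex sets $K_A\supset A$ and $K_B\supset B$. We give a new proof of the following theorem of van Hintum, Spink and Tiba \cite{HST}, with better constants.

\begin{thm}\label{introthm}
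Let $n\ge2$ and $\tau\in(0,\frac12]$. There are explicit constants $C_n'=e^{O(n)}$ and $d_n(\tau)>0$ such that all homothetic measurable sets $A,B\subset\R^n$ of finite positive measure with $t\in[\tau,1-\tau]$ and $\delta'\le d_n(\tau)$ satisfy
$$\omega\le C_n'\tau^{-1}\delta'.$$
\end{thm}

For general $A$ and $B$, Christ \cite{Christ} showed that $\omega\to0$ as $\delta'\to0$ with $\tau$ fixed, and Figalli and Jerison \cite{BM} made this quantitative. For $A=B$, Figalli and Jerison \cite{Semisum} conjectured the linear bound and proved it for $n\le3$. The proof in \cite{HST} covers all dimensions and gives the optimal powers of $\delta'$ and $\tau$. It starts from the theorem of \cite{BM}, reduces to a simplex, builds a recursive family of small simplices in which $A$ is dense, and covers the boundary by members of this family using a theorem of Rogers.

Two later works prove related linear bounds. A short argument for the special case of hypographs of functions is given in \cite[Appendix A]{SupConv}. Figalli, van Hintum and Tiba \cite{FHT} treat distinct sets, by a much longer argument which also starts from qualitative stability and gives the factor $\tau^{-O(n^8)}$ in place of $\tau^{-1}$.

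Our proof replaces the qualitative stability theorem, the recursive family and the covering by one estimate for convolutions, used twice. Besides the Brunn-Minkowski inequality, it needs only textbook facts, such as Carath\'eodory's theorem.

\subsection{Main theorem}
Following \cite{HST}, for $A\subset\R^n$ and $t\in(0,1)$ we write
$$D(A;t)=tA+(1-t)A,\qquad \delta(A;t)=|D(A;t)\setminus A|.$$

\begin{thm}\label{mainthm}
For $n\ge2$ and $\tau\in(0,\frac12]$, set
$$C_n=48(n+1)8^n,\qquad \Delta_n(\tau)=\frac1{12}\left(\frac{\tau}{4n+4}\right)^{n+1}.$$
If $A\subset\R^n$ is measurable with $|A|>0$, $t\in[\tau,1-\tau]$, and $\delta(A;t)\le\Delta_n(\tau)|A|$, then
$$|\co(A)\setminus A|\le C_n\tau^{-1}\delta(A;t).$$
\end{thm}

Since $C_n\le 8^{5n}\le(4n)^{5n}$, this contains the main theorem of \cite{HST}, including its constant. To deduce Theorem \ref{introthm}, translate the two homothetic sets so that they become $tA_0$ and $(1-t)A_0$. Then $\omega\le|\co(A_0)\setminus A_0|/|A_0|$, and $\delta(A_0;t)/|A_0|=(1+\delta')^n-1\le2n\delta'$ when $\delta'\le\frac1n$. So $C_n'=2nC_n$ and $d_n(\tau)=\Delta_n(\tau)/(2n)$ work.

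\subsection{Outline}

\subsubsection{Initial reduction}
We cut $\co(A)$ into simplices with a common vertex $o\in A$, as in \cite{Semisum,HST}. Two facts are then needed. First, $D(A;t)$ contains a large copy of $\co(A)$ shrunk towards $o$, and so it fills a third of each simplex. Second, in each simplex either $A$ or its complement has small measure.

\subsubsection{Approximate concavity}
If $A$ is convex, the $n$-th root of $u(x)=|\alpha A\cap(x-\beta A)|$ is concave on its support. We show that for general $A$, the resulting lower bound on $u$ survives with an additive error $O_n(t^{-1}\delta(A;t))$. The starting inequality \eqref{approxconc} is a variant of the averaging step in \cite[Section 3]{HST}, and the passage from one weight $t$ to all weights is in the spirit of Hyers and Ulam \cite{HyersUlam}.

\subsubsection{Two convolutions}
The choice $(\alpha,\beta)=(1-t,t)$ gives the first fact, because $u$ is then positive only on $D(A;t)$. The choice $(\alpha,\beta)=(1,-1)$ gives the second, because $\int u=|A|^2$ and our lower bound on $u$ is exact for a simplex. This last step adapts the proof of the difference body inequality and its equality case by Rogers and Shephard \cite{RS} and Chakerian \cite{Chakerian}.

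\section{Initial Reduction}

As $D(A;t)=D(A;1-t)$, we assume from now on that $0<t\le\frac12$. Put
$$M_n=12(n+1)2^n,$$
so that $C_n=4^{n+1}M_n$. Here are the two facts from the outline; both are proved in Section \ref{proofs}. The first statement below needs no smallness assumption.

\begin{thm}\label{simplex}
Let $T\subset\R^n$ be an $n$-simplex, and let $A\subset T$ be a measurable set containing its vertices. Then
$$\frac{|A|}{|T|}\,|T\setminus A|\le4^nM_nt^{-1}\delta(A;t).$$
\end{thm}

\begin{lem}\label{core}
Let $A\subset\R^n$ be bounded and measurable, with $\delta(A;t)<2\Delta_n(t)|A|$. Then some point $o\in A$ in the interior of $\co(A)$ satisfies
$$\tfrac1{n+1}o+\tfrac n{n+1}\co(A)\subset D(A;t).$$
\end{lem}

\begin{proof}[Proof that Theorem \ref{simplex} and Lemma \ref{core} imply Theorem \ref{mainthm}]
Write $D=D(A;t)$ and $\delta=\delta(A;t)$. We may assume $\delta<\infty$. For every convex set $P$ we have
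\begin{equation}\label{restrict}
\delta(A\cap P;t)\le|(D\setminus A)\cap P|,
\end{equation}
since $D(A\cap P;t)\subset D\cap P$.

Suppose first that $\co(A)$ is a polytope, so that its vertices lie in $A$, and assume only that $\delta<2\Delta_n(t)|A|$. Take $o$ from Lemma \ref{core}. Triangulate the boundary of $\co(A)$ without new vertices and join each piece to $o$. This divides $\co(A)$ into $n$-simplices $T$ with vertices in $A$. They overlap in null sets, so the numbers $\delta_T=|(D\setminus A)\cap T|$ sum to $\delta$.

The set $\frac1{n+1}o+\frac n{n+1}T$ lies in $D\cap T$ and has measure $(1+\frac1n)^{-n}|T|\ge\frac13|T|$. Hence $\frac13|T|\le|A\cap T|+\delta_T$. Multiplying by $|T\setminus A|/|T|\le1$, and then using Theorem \ref{simplex} for $A\cap T$ together with \eqref{restrict}, we get
$$\frac13|T\setminus A|\le\frac{|A\cap T|}{|T|}\,|T\setminus A|+\delta_T\le(4^nM_nt^{-1}+1)\delta_T\le\frac13C_nt^{-1}\delta_T.$$
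Summing over $T$ gives $|\co(A)\setminus A|\le C_nt^{-1}\delta$.

For general $A$, let $P_j$ be the convex hull of the first $j$ terms of a dense sequence in $A$. These polytopes increase, and their union contains the interior of $\co(A)$, which is almost all of $\co(A)$. The set $A_j=A\cap P_j$ has convex hull $P_j$, and $|A_j|\to|A|$. By \eqref{restrict} and $\tau\le t$, for large $j$ we have $\delta(A_j;t)\le\delta<2\Delta_n(t)|A_j|$. The polytope case gives $|P_j\setminus A|\le C_n\tau^{-1}\delta$, and we let $j\to\infty$.
\end{proof}

\section{Setup and technical lemmas}

We begin with a lemma about functions of one variable. With $\epsilon=0$, it says that a nonnegative concave function on $[0,1]$ lies above the line through $(0,0)$ and $(1,f(1))$.

\begin{lem}\label{onedim}
Let $\epsilon\ge0$ and let $f:[0,1]\to[0,\infty)$ be continuous. Suppose that
\begin{equation}\label{hyp}
f((1-t)r+ts)^n\ge\big((1-t)f(r)+tf(s)\big)^n-\epsilon
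\end{equation}
whenever $f(r)>0$ and either $f(s)>0$ or $s=0$. Then for all $r\in[0,1]$,
$$f(r)^n\ge r^nf(1)^n-6\cdot2^nt^{-1}\epsilon.$$
\end{lem}

\begin{proof}
We may assume $f(1)>0$ and, after rescaling $f$ and $\epsilon$, that $f(1)=1$. Define $\theta$ by $n\theta=6\cdot2^nt^{-1}\epsilon$. We must show that $f(r)^n\ge r^n-n\theta$, so we may assume $\theta<\frac1n$.

Taking $s=0$ in \eqref{hyp} gives
\begin{equation}\label{shrink}
f((1-t)r)^n\ge(1-t)^nf(r)^n-\epsilon,
\end{equation}
which also holds trivially when $f(r)=0$. Since $(1-t)^nn\theta+\epsilon\le n\theta$, the desired bound passes from $r$ to $(1-t)r$. It is trivial at $0$, so it remains to prove it on $I=[1-t,1]$. By Bernoulli's inequality, it is enough to show that the closed set
$$G=\{r\in I: f(r)\ge(1-\theta)r\}$$
is all of $I$.

We chose $\theta$ so that
\begin{equation}\label{gain}
\left(a+\tfrac14t\theta\right)^n-\epsilon\ge a^n\qquad\text{for all }a\ge\tfrac12(1-\theta).
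\end{equation}
Indeed, $(a+\frac14t\theta)^n-a^n\ge\frac14t\theta na^{n-1}\ge3(1-\theta)^{n-1}\epsilon$, and $(1-\frac1n)^{n-1}\ge\frac13$.

Both endpoints $s$ of $I$ satisfy the stronger bound $f(s)\ge(1-\frac\theta2)s$. This is clear for $s=1$. For $s=1-t$, the number $a=(1-\frac\theta2)(1-t)$ satisfies $a+\frac14t\theta\le1-t$, so \eqref{shrink} and \eqref{gain} give $f(1-t)^n\ge(1-t)^n-\epsilon\ge a^n$.

Now let $r\in G$, let $s$ be an endpoint of $I$, and put $r'=(1-t)r+ts\in I$. Then $f(r),f(s)>0$, and as $s\ge\frac12$,
$$(1-t)f(r)+tf(s)\ge(1-\theta)r'+\tfrac12t\theta s\ge(1-\theta)r'+\tfrac14t\theta.$$
By \eqref{hyp}, and \eqref{gain} with $a=(1-\theta)r'$, we get $r'\in G$.

Thus the nonempty set $G$ is mapped into itself by the two contractions of ratio $1-t$ towards the endpoints of $I$. Their images of $I$ cover $I$, because $1-t\ge\frac12$. Hence $h=\max_{r\in I}\dist(r,G)$ satisfies $h\le(1-t)h$. So $h=0$ and $G=I$.
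\end{proof}

The next lemma is the estimate for convolutions promised in the outline.

\begin{lem}\label{conv}
Let $A\subset\R^n$ be nonempty, bounded and measurable, let $\alpha,\beta\in[-1,1]\setminus\{0\}$, and set
$$u(x)=(1_{\alpha A}*1_{\beta A})(x)=|\alpha A\cap(x-\beta A)|.$$
Then for all $x\in\R^n$, $y\in\co(\alpha A+\beta A)$ and $\mu\in[0,1]$,
$$u(\mu x+(1-\mu)y)\ge\mu^nu(x)-M_nt^{-1}\delta(A;t).$$
\end{lem}

\begin{proof}
Write $D=D(A;t)$, $\delta=\delta(A;t)$, $V=\alpha A+\beta A$ and $Y_p=\alpha A\cap(p-\beta A)$. The set $Y_p$ is nonempty exactly when $p\in V$; in particular $\{u>0\}\subset V$. For $p,q\in V$ and $z=(1-t)p+tq$, we have
$$(1-t)Y_p+tY_q\subset\alpha D\cap(z-\beta D)\subset Y_z\cup\alpha(D\setminus A)\cup\big(z-\beta(D\setminus A)\big).$$
The Brunn-Minkowski inequality therefore gives
\begin{equation}\label{approxconc}
u((1-t)p+tq)\ge\Big((1-t)u(p)^{\frac1n}+tu(q)^{\frac1n}\Big)^n-2\delta\qquad(p,q\in V).
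\end{equation}
As a convolution of two $L^2$ functions, $u$ is continuous. So for any $p\in\R^n$ and $v\in V$, Lemma \ref{onedim} applies to $f(r)=u(rp+(1-r)v)^{1/n}$ with $\epsilon=2\delta$, and yields
\begin{equation}\label{onestep}
u(rp+(1-r)v)\ge r^nu(p)-12\cdot2^nt^{-1}\delta\qquad(0\le r\le1).
\end{equation}

We may assume $\mu>0$. By Carath\'eodory's theorem, $y$ is a convex combination $\sum_{j=0}^nc_jv_j$ of points of $V$. We move from $x$ towards each $v_j$ in turn: for $0\le k\le n+1$, put
$$m_k=\mu+(1-\mu)\sum_{j<k}c_j,\qquad p_k=\frac1{m_k}\Big(\mu x+(1-\mu)\sum_{j<k}c_jv_j\Big).$$
Then $p_0=x$, $p_{n+1}=\mu x+(1-\mu)y$, and $p_{k+1}=r_kp_k+(1-r_k)v_k$ with $r_k=m_k/m_{k+1}\le1$. Since $r_0\cdots r_n=\mu$, applying \eqref{onestep} $n+1$ times proves the lemma.
\end{proof}

\section{Proofs of Theorem \ref{simplex} and Lemma \ref{core}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{simplex}]
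Let $v_0,\ldots,v_n$ be the vertices of $T$. Given $x\in T-T$, write $x=\sum\xi_jv_j$ with $\sum\xi_j=0$. Let $\xi_j^{\pm}=\max(\pm\xi_j,0)$ and $\mu=1-\sum\xi_j^+=1-\sum\xi_j^-$. A point with barycentric coordinates $(z_j)$ lies in the nonempty set $T\cap(x+T)$ exactly when $z_j\ge\xi_j^+$ for all $j$. Hence $\mu\in[0,1]$, and
$$T\cap(x+T)=\sum\xi_j^+v_j+\mu T,\qquad x=\sum\xi_j^+v_j-\sum\xi_j^-v_j\in(1-\mu)(T-T).$$

Apply Lemma \ref{conv} with $(\alpha,\beta)=(1,-1)$. Here $u(0)=|A|$ and $\co(A-A)=T-T$, so writing $x=\mu\cdot0+(1-\mu)y$ with $y\in T-T$ gives
$$|A\cap(x+A)|\ge\mu^n|A|-M_nt^{-1}\delta(A;t)=\frac{|A|}{|T|}\,|T\cap(x+T)|-M_nt^{-1}\delta(A;t).$$
Both intersections are empty for $x\notin T-T$. Integrating over $T-T$, we therefore obtain
$$|A|^2\ge|A||T|-M_nt^{-1}\delta(A;t)\,|T-T|.$$
Finally, $|T-T|\le4^n|T|$. Indeed, by affine invariance we may take $T=\co(0,e_1,\ldots,e_n)$, and then $T-T$ lies in the $\ell^1$-ball of radius $2$, whose volume is $4^n/n!$. Rearranging gives the theorem.
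\end{proof}

\begin{proof}[Proof of Lemma \ref{core}]
Write $D=D(A;t)$ and $\delta=\delta(A;t)$, and let $u$ be as in Lemma \ref{conv} with $(\alpha,\beta)=(1-t,t)$. Then $u$ vanishes outside $D$, is at most $t^n|A|$, and has integral $t^n(1-t)^n|A|^2$. As $\delta\le2^{-n-1}|A|$, we get
$$\int_Au\ge t^n|A|\big((1-t)^n|A|-\delta\big)\ge\frac12\Big(\frac t2\Big)^n|A|^2.$$
So some $o\in A$ has $u(o)\ge\frac12(\frac t2)^n|A|$. It lies in the open set $\{u>0\}\subset D\subset\co(A)$, and so is interior to $\co(A)$. For every $y\in\co(A)=\co(D)$, Lemma \ref{conv} with $\mu=\frac1{n+1}$ gives
$$u\left(\frac{o+ny}{n+1}\right)\ge\frac12\left(\frac t{2n+2}\right)^n|A|-M_nt^{-1}\delta=M_nt^{-1}\big(2\Delta_n(t)|A|-\delta\big)>0.$$
Hence $\frac{o+ny}{n+1}\in D$.
\end{proof}

\section{Sharpness of $C_n$}

Let $C_n^*$ be the infimum of the constants $C_n$ for which Theorem \ref{mainthm} holds with some positive thresholds $\Delta_n(\tau)$. A lower bound comes from an example in \cite{HST}. For large $R$, the set $A=([0,2]^{n-1}\times[-R,0])\cup\{2e_n\}$ has $\delta(A;\frac12)=1$ and $|\co(A)\setminus A|=2^n/n$. Together with Theorem \ref{mainthm}, this gives
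$$\frac{2^{n-1}}n\le C_n^*\le48(n+1)8^n.$$
Thus $\log C_n^*$ has order $n$, which closes the gap between $n$ and $n\log n$ left in \cite[Section 5]{HST}. Our argument bypasses the question on coverings of simplices posed there, and does not answer it.

The base $8$ is the product of a factor $2$ from Lemma \ref{onedim} and a factor $4$ from the volume of $T-T$. We do not know whether these losses can both be reduced enough to match the example.

\begin{quest}
Is $C_n^*=(2+o(1))^n$?
\end{quest}

\end{document}
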